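\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\emp}{\varnothing}
\newcommand{\mv}{\mathrm{m}}
\newcommand{\jp}{\mathrm{j}}
\DeclareMathOperator{\tr}{tr}
\newcounter{exno}
\newcommand{\ex}[2]{\medskip\refstepcounter{exno}\label{#1}\noindent\textbf{Example \theexno\ (#2).}\ }
\newcommand{\rex}[1]{\medskip\noindent\textbf{Example \ref{#1} (continued).}\ }
\newcommand{\step}[2]{\medskip\noindent\underline{#1 step:} \textit{#2}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
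\newtheorem{rem}{Remark}

\title{LAN property of the birth-death-move process with mutations\\ under complete and partial observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A birth-death-move process with mutations describes interacting particles that diffuse, appear, disappear and change label. Its local asymptotic normality (LAN) is known for complete observations in continuous time. Assuming only positive recurrence, we give a necessary and sufficient condition for that expansion. We then prove that, under the same condition, LAN survives an arbitrary loss of information made time block by time block, if the process starts from the empty configuration or from almost any other. No mixing rate and no smoothness or non-degeneracy of the observation mechanism is required. For hidden mutations, noisy frames in discrete time and observation through a window, a simple criterion gives LAN for every initial law. In general LAN can fail. We show that the likelihood ratio is always asymptotically a finite mixture of Gaussian shift likelihoods, and we characterise when the mixture is LAN.
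\end{abstract}

\section{Introduction}

We study the local asymptotic normality (LAN) of birth-death-move processes with mutations (BDMM), observed either completely or in part. Such a process is a finite system of labelled particles that diffuse, are born, die and change label, at rates that may depend on the whole configuration. It was introduced without mutations in \cite{LLG}, and it serves as a model for proteins filmed by fluorescence microscopy. In that application the data are far from complete: the microscope delivers frames, it sees only part of the cell, and the labels, which stand for regimes of motion, are not visible.

Balsollier and Lavancier \cite[Theorem 2]{BL} proved the LAN property of a BDMM observed completely on $[0,t]$. They assume geometric ergodicity, bounded intensities, and bounds on the derivatives of the characteristics that are uniform over configurations. In most of their examples this forces a maximal number of particles. They leave discrete-time observations and hidden mutations as open problems. For the related branching diffusions with immigration, L\"ocherbach \cite{Loc} had given sufficient conditions for LAN and for local asymptotic mixed normality in a recurrent setting; see also \cite{Lus} for general semimartingales. These results concern complete observations too.

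We prove three results. Theorem~\ref{thm:complete} gives a necessary and sufficient condition for the expansion of \cite{BL}, under positive recurrence alone. Theorem~\ref{thm:partial}, our main result, shows that this same condition implies LAN for \emph{every} observation scheme that records some possibly randomised function of each time block of the trajectory. This holds from the empty configuration, from almost every configuration, and, for the schemes met in microscopy, from any initial law. One would like to remove all restrictions on the initial law, but this is impossible, even under the hypotheses of \cite{BL}. Theorem~\ref{thm:mixture} describes the likelihood ratio for an arbitrary scheme and an arbitrary initial law, and says exactly when it is LAN.

For hidden Markov models, LAN and asymptotic normality of the maximum likelihood estimator were obtained in \cite{BR,BRR} for finite state spaces. The extension in \cite{DMR} covers compact state spaces with a transition density bounded above and below. These works rely on exponential forgetting of the hidden chain given the observations, and on observation densities. Neither is available in our generality; forgetting can fail even for finite chains \cite{Kai}. Le Cam and Yang \cite{LCY88} proved that LAN is preserved when information is lost separately in independent components.

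Several of our tools are borrowed. The proof of Theorem~\ref{thm:complete} adapts Le Cam's differentiability in quadratic mean \cite{LCY} and the Hellinger process \cite{JS}. Revealing the hidden state at the ends of long blocks is a device of Gloter and Gobet \cite{GG}, also used in \cite{FO}. Conditionally independent copies of a hidden path, and the finitely many classes into which such paths fall, appear in symbolic dynamics \cite{PQS,AQ}. What we add is a subadditivity argument for the Fisher information and a coupling estimate at the empty configuration, which together replace all forgetting assumptions.

Section~\ref{sec:def} defines the process and the observation schemes. Section~\ref{sec:LAN} states the results and applies them to examples. Section~\ref{sec:disc} discusses their limits. The proofs are in the appendix.

\section{Definition of the process and of the observation schemes}\label{sec:def}

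\subsection{State space and dynamics}

We keep the notation of \cite{BL}. A particle has a position in $\Lambda\subset\R^d$ and a label in a finite set. The state space is $E=\bigcup_{n\ge0}E_n$, where $E_n$ is the set of unordered configurations of $n$ particles and $E_0=\{\emp\}$. The cardinality of $\x\in E$ is $n(\x)$. The process $(\X_t)_{t\geq 0}$ depends on a parameter $\vartheta$ in an open set $\Theta\subset\R^\ell$.

Between the jump times $T_1<T_2<\cdots$, the labels are constant and the vector $\mathbf Z_t$ of positions solves
\[
d\mathbf Z_t=\bar b(\vartheta,\X_t)\,dt+\bar\sigma(\X_t)\,dB_t,
\]
with reflecting or periodic boundary conditions if needed. On each $E_n$ the coefficients are Lipschitz and permutation equivariant. The matrix $\bar\sigma$ is invertible and does not depend on $\vartheta$.

Births, deaths and mutations have intensities $\gamma\in\{\beta,\delta,\tau\}$ and transition densities $k_\gamma$ with respect to mutually singular kernels $\nu_\gamma$. We put $\nu=\nu_\beta+\nu_\delta+\nu_\tau$ and
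\[
q(\vartheta,\x,\y)=\gamma(\vartheta,\x)\,k_\gamma(\vartheta,\x,\y)\quad\text{if $\x\to\y$ is a jump of type $\gamma$}.
\]
Thus jumps from $\x$ to $d\y$ occur at rate $q(\vartheta,\x,\y)\nu(\x,d\y)$. We assume that the intensities are locally bounded on each $E_n$ and that the process never explodes. The intensities need not be bounded. A trajectory of the process includes the individual tracks of the particles. Particles are enumerated by a fixed measurable rule when necessary, and by equivariance nothing depends on this rule.

We fix the true value $\vartheta$ and an initial law $\lambda$ that does not depend on the parameter. We write $\P$ for the corresponding law, and $\P_\x$ when $\lambda=\delta_\x$. The argument $\vartheta$ is omitted when it is the true value. Let
\[
R_0=\inf\{t\ge0:\X_t=\emp\},\qquad R=\inf\{t\geq T_1:\X_t=\emp\}.
\]
Our only stability hypothesis concerns the true value.
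\begin{enumerate}[label=\textbf{(R)},leftmargin=*]
\item $\beta(\emp)>0$, $\E_\emp(R)<\infty$ and $\P(R_0<\infty)=1$.
\end{enumerate}
After $R_0$ the trajectory then splits into i.i.d.\ cycles. The law $\mu(A)=\E_\emp\int_0^R\1_A(\X_s)ds/\E_\emp(R)$ is invariant \cite[Chapter VI]{Asm}, and
\[
p=\mu(\{\emp\})>0.
\]
The law of large numbers for the cycles gives, for nonnegative measurable $\varphi$ and $\varphi'$, almost surely,
\begin{equation}\label{lln}
\frac1t\int_{R_0}^t\varphi(\X_s)ds\to\int\varphi\,d\mu,\qquad
\frac1t\sum_{R_0<T_i\le t}\varphi'(\X_{T_i^-},\X_{T_i})\to\iint\varphi' q\,d\nu\,d\mu .
\end{equation}

\subsection{Observation schemes and examples}

Fix $\Delta>0$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform variables, independent of the process. The $k$-th \emph{block} is $\omega_k=(\X_{[(k-1)\Delta,k\Delta]},U_k)$. An \emph{observation scheme} is any measurable map $\Phi$ from blocks to a standard Borel space that does not depend on the parameter. At time $t=n\Delta$ the data are
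\[
O_k=\Phi(\omega_k),\quad 1\le k\le n,\qquad \G_n=\sigma(O_1,\dots,O_n).
\]
We say that $\Phi$ \emph{sees emptiness} if $\{\X_{k\Delta}=\emp\}=\{O_k\in\mathsf B\}$ for some measurable set $\mathsf B$.

\ex{hidden}{Hidden mutations} Here $O_k$ consists of the tracks in the $k$-th block, with the labels erased. The mutation times are not recorded. This scheme sees emptiness.

\ex{frames}{Frames} Here $O_k$ is drawn from $G(\X_{(k-1)\Delta},\cdot)$, where $G$ is an arbitrary Markov kernel. This includes exact frames, localisation errors, missed and false detections, raw pixel images, and mere counts. Particles are not matched from one frame to the next. A variant records the two exact frames at the ends of the block together with the matching of their particles; that variant sees emptiness.

\ex{window}{Observation through a window} Here $O_k$ consists of the parts of the tracks that lie in a closed set $\mathsf W\subset\Lambda$, with or without labels. The unseen particles still interact with the visible ones.

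\section{Likelihood and LAN property}\label{sec:LAN}

\subsection{Likelihood ratio}

Let $\mathcal H_\x=\R^{dn(\x)}\times L^2(\nu(\x,\cdot))$, with its Hilbert norm $\|\cdot\|_\x$. A \emph{field} is a measurable family $f(\x)=(f^\mv(\x),f^\jp(\x,\cdot))\in\mathcal H_\x$, made of an equivariant motion part and a jump part. Its stochastic integral is the local martingale
\[
\I_t(f)=\int_0^t f^\mv(\X_s)^TdB_s+\sum_{T_i\le t}\frac{f^\jp}{\sqrt q}(\X_{T_i^-},\X_{T_i})-\int_0^t\!\!\int (f^\jp\sqrt q)(\X_s,\y)\,\nu(\X_s,d\y)\,ds .
\]
Its angle bracket is at most $\int_0^t\|f\|^2_{\X_s}ds$, with equality if $f^\jp$ vanishes where $q$ does. The effect of moving the parameter from $\vartheta$ to $\vartheta+u$ is summarised by the field
\[
g_u=\Big(\bar\sigma^{-1}\big(\bar b(\vartheta+u,\cdot)-\bar b(\vartheta,\cdot)\big),\ 2\big(\sqrt{q(\vartheta+u,\cdot,\cdot)}-\sqrt{q(\vartheta,\cdot,\cdot)}\big)\Big).
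\]
If $f^\jp\ge-2\sqrt q$, we set $q^f=(\sqrt q+f^\jp/2)^2$ and
\begin{equation}\label{Zf}
Z_t(f)=\exp\Big(\int_0^t(f^\mv)^TdB_s-\frac12\int_0^t|f^\mv|^2ds-\int_0^t\!\!\int(q^f-q)\,d\nu\,ds\Big)\prod_{T_i\le t}\frac{q^f}{q}(\X_{T_i^-},\X_{T_i}).
\end{equation}
By the likelihood formula of \cite[Theorem 1]{BL}, whose proof uses bounded intensities only to exclude explosion,
\[
\mathcal L_t(\vartheta+u)/\mathcal L_t(\vartheta)=Z_t(g_u)\qquad\P\text{-a.s.}
\]
Here and below, a likelihood ratio is the density of the absolutely continuous part. We do not assume that the laws are equivalent.

\subsection{Local asymptotic normality under complete observation}

A \emph{score field} is a vector $\dot g=(\dot g_1,\dots,\dot g_\ell)$ of fields such that $\int\|\dot g_i\|_\x^2\,\mu(d\x)<\infty$ and $\dot g_i^\jp=0$ where $q=0$. We associate with it the matrix and the martingale
\[
J=\Big(\int\langle\dot g_i,\dot g_k\rangle_\x\,\mu(d\x)\Big)_{i,k\le \ell},\qquad M_t=\I_t\big(\1_{s>R_0}\,\dot g\big).
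\]
The indicator avoids any integrability assumption before $R_0$. In a smooth model $\dot g=(\bar\sigma^{-1}\nabla\bar b,\nabla q/\sqrt q)$. Then $J$ is the information matrix of \cite{BL}, and $M_t/\sqrt t$ is their central sequence up to a negligible term. Consider the following conditions, as $u\to0$.
\begin{enumerate}[leftmargin=2.5em]
\item[\textbf{(D)}] $\displaystyle\E_\emp\Big(1\wedge\int_0^R\|g_u-u^T\dot g\|_{\X_s}^2\,ds\Big)=o(|u|^2)$.
\item[\textbf{(C)}] $\displaystyle\int_0^{R_0}\|g_u\|^2_{\X_s}\,ds\to0$ in $\P$-probability.
\end{enumerate}
Condition (D) is a truncated form of differentiability in quadratic mean. It holds if $\int\|g_u-u^T\dot g\|^2d\mu=o(|u|^2)$. Condition (C) is void when $\X_0=\emp$.

\begin{theorem}\label{thm:complete}
Assume {\rm(R)} and let $\dot g$ be a score field. Then $\langle M\rangle_t/t\to J$ almost surely, and $M_t/\sqrt t\to\Nor(0,J)$ in distribution. The expansion
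\begin{equation}\label{LAN}
\log\frac{\mathcal L_t(\vartheta+h_t/\sqrt t)}{\mathcal L_t(\vartheta)}=h^T\frac{M_t}{\sqrt t}-\frac12h^TJh+o_\P(1)
\end{equation}
holds for every $h\in\R^\ell$ and every family $h_t\to h$ if and only if {\rm(D)} and {\rm(C)} hold.
\end{theorem}

The next criterion is convenient in applications.

\begin{prop}\label{prop:suff}
Assume {\rm(R)}. Suppose that $u\mapsto g_u(\x)\in\mathcal H_\x$ is differentiable at $0$ for $\mu$-almost every $\x$. Suppose also that $\|g_u\|_\x\le|u|F(\x)$ for small $u$, where $F\in L^2(\mu)$ is locally bounded on each $E_n$. Then the derivative is a score field, and {\rm(D)} and {\rm(C)} hold.
\end{prop}

\begin{rem}
The hypotheses of \cite[Theorem 2]{BL} give (R) and the conditions of Proposition~\ref{prop:suff} with a constant $F$. We read them with three conventions that are implicit there: gradients are continuous in the parameter, the bounds are uniform in $n$, and the intensities and densities vanish at $\vartheta+u$ wherever they vanish at $\vartheta$. It then suffices to combine dominated convergence with
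\[
\sqrt{\gamma'k'}-\sqrt{\gamma k}=(\sqrt{\gamma'}-\sqrt\gamma)\sqrt{k'}+\sqrt\gamma(\sqrt{k'}-\sqrt k),\qquad|\sqrt{a'}-\sqrt a|\le|a'-a|/\sqrt a .
\]
Some condition on supports is needed. For the mutation intensity $\vartheta^2\1_{\x\ne\emp}$ at $\vartheta=0$, the log-likelihood ratio tends to $-h^2(1-p)$ although the score is zero. Condition (D) accounts for this automatically.
\end{rem}

\subsection{Local asymptotic normality under partial observation}

Let $\Phi$ be an observation scheme and $t=n\Delta$. We denote by $Z_n^\Phi(h)$ the likelihood ratio of $(O_1,\dots,O_n)$ between $\vartheta+h/\sqrt t$ and $\vartheta$, and we put
\[
\widehat M_n=\E(M_{n\Delta}\mid\G_n).
\]
The following condition says that some observations never rule out extinction by the end of the block.
\begin{enumerate}[label=\textbf{(V)},leftmargin=*]
\item There is a measurable set $\mathsf B$ with $\P_\emp(O_1\in\mathsf B)>0$ such that, for all $\x\in E$ and all measurable $\mathsf C\subset\mathsf B$,
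\[
\P_\x(O_1\in\mathsf C)>0\ \Longrightarrow\ \P_\x(O_1\in\mathsf C,\ \X_\Delta=\emp)>0 .
\]
\end{enumerate}
It clearly holds if $\Phi$ sees emptiness.

\begin{theorem}\label{thm:partial}
Assume {\rm(R)}, {\rm(D)} and {\rm(C)}, and let $\Phi$ be any observation scheme. The limit
\[
J_\Phi=\lim_{n\to\infty}\frac1{n\Delta}\E_\emp\big[\E_\emp(M_{n\Delta}\mid\G_n)\,\E_\emp(M_{n\Delta}\mid\G_n)^T\big]
\]
exists, and $0\le J_\Phi\le J$. Suppose that one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\X_0=\emp$;
\item $\X_0=\x$, for $\x$ outside a $\mu$-null set that depends only on $\vartheta$ and $\Phi$;
\item $\Phi$ satisfies {\rm(V)}, the initial law being arbitrary.
\end{enumerate}
Then for every sequence $h_n\to h$,
\begin{equation}\label{LANpartial}
\log Z^\Phi_n(h_n)=h^T\frac{\widehat M_n}{\sqrt{n\Delta}}-\frac12h^TJ_\Phi h+o_\P(1),\qquad\frac{\widehat M_n}{\sqrt{n\Delta}}\to\Nor(0,J_\Phi)\ \text{in distribution}.
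\end{equation}
\end{theorem}

Complete observation is itself a scheme, so by Theorem~\ref{thm:complete} the regularity conditions (D) and (C) cannot be weakened. Without (i), (ii) or (iii), the data may leave finitely many explanations of the hidden path undecided forever. The next theorem shows that nothing else can happen. Let $\G_\infty=\sigma(O_1,O_2,\dots)$.

\begin{theorem}\label{thm:mixture}
Assume {\rm(R)}, {\rm(D)} and {\rm(C)}, and let $\Phi$ be any observation scheme. There exist a random integer $1\le\kappa\le1/p$, positive weights $w_1,\dots,w_\kappa$ with sum one, and tight sequences $(\Gamma_n^{(1)}),\dots,(\Gamma_n^{(\kappa)})$, all $\G_\infty$-measurable, such that for every sequence $h_n\to h$,
\begin{equation}\label{mixture}
Z_n^\Phi(h_n)=\sum_{j=1}^\kappa w_j\exp\Big(h^T\Gamma_n^{(j)}-\frac12h^TJ_\Phi h\Big)+o_\P(1).
\end{equation}
The observed model is LAN at rate $\sqrt t$, with some central sequence and some deterministic information matrix, if and only if
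\begin{equation}\label{collapse}
\max_{j\le\kappa}|\Gamma^{(j)}_n-\Gamma_n^{(1)}|\to0\quad\text{in probability}.
\end{equation}
In that case \eqref{LANpartial} holds.
\end{theorem}

When \eqref{LANpartial} holds and $J_\Phi$ is invertible, the usual consequences of LAN follow \cite[Chapter 6]{LCY}. In particular, $J_\Phi^{-1}$ is a lower bound for the asymptotic covariance of regular estimators. If this is so at every parameter value, Le Cam's one-step construction turns any $\sqrt t$-consistent estimator into one that attains the bound. For schemes that see emptiness, invertibility can be checked on a finite horizon.

\begin{prop}\label{prop:info}
Assume {\rm(R)} and {\rm(D)}, let $\X_0=\emp$, and suppose that $\Phi$ sees emptiness. Let $\varrho=\min\{k\ge1:\X_{k\Delta}=\emp\}$ and $\eta_k=\widehat M_k-\widehat M_{k-1}$. Then
\[
J_\Phi=\frac p\Delta\,\E_\emp\sum_{k=1}^{\varrho}\eta_k\eta_k^T .
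\]
Moreover $J_\Phi$ is invertible if and only if $\E_\emp(\widehat M_n\widehat M_n^T)$ is invertible for some $n$.
\end{prop}

\subsection{Examples}\label{sec:examples}

We first remove the bound on the number of particles. Let births occur at a constant positive rate, deaths at rate $\delta\,n(\x)$ with $\delta>0$, and mutations at rate $\tau\,n(\x)$ with $\tau>0$. Then $n(\X_t)$ is an $M/M/\infty$ queue, so (R) holds for every initial law and $n(\x)$ is Poisson under $\mu$. Proposition~\ref{prop:suff} therefore applies whenever $F$ is polynomial in $n(\x)$. This covers, as parameters, the three rates and the positive entries of a mutation matrix. It also covers the coefficients of a Langevin drift with bounded Lipschitz pair forces, for which $F^2\le Cn(\x)^3$. Finally, it covers the coefficients of a Gibbs birth kernel with bounded pair potentials on a bounded $\Lambda$, for which $|\nabla\log k_\beta|\le Cn(\x)$.

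We now return to the observation schemes.

\rex{hidden} The scheme sees emptiness, so LAN holds for every initial law satisfying (R) and (C). A mutation rate can carry positive information although no mutation is recorded. Take $\Lambda=\R^d$, and let particles be born with label 1 at rate $\beta$, each dying at rate $\delta$. Label 1 moves as a Brownian motion and mutates at rate $\vartheta>0$ to label 2. Label 2 moves as a Brownian motion with a unit drift $v$.

Start from $\emp$, and let $D$ be the total displacement of all tracks in the direction $v$ during $[0,\Delta]$. It is a function of $O_1$, with mean
\[
m(\vartheta)=\beta\int_0^\Delta\!\!\int_0^se^{-\delta a}(1-e^{-\vartheta a})\,da\,ds .
\]
The complete likelihood ratio on $[0,\Delta]$ is $(1+u/\vartheta)^{N}e^{-uA}$, where $N$ counts the mutations and $A$ is the total time spent with label 1. Both $N$ and $A/\Delta$ are at most the number of births, which is Poisson. We may thus differentiate under the expectation, and $\E_\emp(D\widehat M_1)=\E_\emp(DM_\Delta)=m'(\vartheta)>0$. By Proposition~\ref{prop:info}, $J_\Phi>0$.

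\rex{frames} Assume $\delta(\x)>0$ for all $\x\neq\emp$. With positive probability all particles die before time $\Delta$ and no other jump occurs, so $\P_\x(\X_\Delta=\emp)>0$ for all $\x$. Since
\[
\P_\x(O_1\in\mathsf C,\X_\Delta=\emp)=G(\x,\mathsf C)\,\P_\x(\X_\Delta=\emp),
\]
condition (V) holds with $\mathsf B$ the whole space. Hence LAN holds for every step $\Delta$ and every kernel $G$.

\rex{window} Assume again $\delta(\x)>0$ for $\x\neq\emp$, and let $\mathsf B$ be the single outcome ``nothing is seen''. If $\P_\x(O_1\in\mathsf B)>0$, then $\x$ has no particle in $\mathsf W$. As $\mathsf W$ is closed and the tracks are continuous, with positive probability all particles die before reaching $\mathsf W$ and no other jump occurs. Hence (V) holds.

\ex{blink}{A blinking particle, for which LAN fails} Consider at most one particle, which moves as a reflected Brownian motion in a box and has a label in $\{1,2,3,4\}$. The jumps and their rates are
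\[
\emp\xrightarrow{1+\vartheta}1\xrightarrow{\ 1\ }2\xrightarrow{\ 1\ }3\xrightarrow{\ 1\ }\emp,\qquad4\xrightarrow{1/2}\emp,\qquad4\xrightarrow{1/2}2 .
\]
In larger configurations, let only uniform deaths occur, at rate 1. This model satisfies the hypotheses of \cite{BL}. Start from one particle with label 4. We record only whether the field of view is bright (labels 1, 3, 4) or dark (label 2, or $\emp$). The dark periods have rates $1+\vartheta$ and $1$ alternately, and the two possible orders are equally likely.

Let $N_1,N_2$ be the numbers of odd and even dark periods completed by time $t$, and let $D_1,D_2$ be the times spent in odd and even dark periods. At $\vartheta=0$, with $u=h/\sqrt t$,
\[
Z_n^\Phi(h)=\frac12\sum_{j=1}^2(1+u)^{N_j}e^{-uD_j}=\frac12\sum_{j=1}^2e^{h\Gamma_n^{(j)}-h^2/8}+o_\P(1),\qquad\Gamma_n^{(j)}=\frac{N_j-D_j}{\sqrt t}.
\]
The two statistics converge to independent $\Nor(0,1/4)$ variables. Therefore
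\[
Z_n^\Phi(h)Z_n^\Phi(-h)=e^{-h^2/4}\cosh^2\big(h(\Gamma_n^{(1)}-\Gamma_n^{(2)})/2\big)+o_\P(1)
\]
has a non-degenerate limit for $h\ne0$. Under LAN this product would tend to a constant. So Theorem~\ref{thm:partial} does not extend to all schemes and all initial configurations.

\section{Discussion}\label{sec:disc}

One regularity condition on the characteristics governs both the complete and the partially observed experiments. In particular, it yields LAN in the two settings left open in \cite{BL}, hidden mutations and discrete time. The loss of information replaces $J$ by $J_\Phi$, and its only other possible effect is the finite ambiguity of Theorem~\ref{thm:mixture}.

Some questions are not settled here. The necessity in Theorem~\ref{thm:complete} concerns the expansion with the martingale central sequence, and not LAN with an arbitrary central sequence. We treat the diffusion coefficient and the observation scheme as known, although both could be estimated from frames. We do not consider the null recurrent case, which is studied in \cite{Loc} for complete observations. Finally, we do not prove asymptotic normality of the maximum likelihood estimator itself, which requires identifiability and global control of the likelihood.

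\appendix

\section{Proof of Theorem~\ref{thm:complete} and Proposition~\ref{prop:suff}}

We allow fields to depend predictably on time, and we write $\|f\|_{[0,t]}^2=\int_0^t\|f_s\|_{\X_s}^2ds$. Such a field is \emph{admissible} if $f^\jp\ge-2\sqrt q$ and $\|f\|_{[0,t]}<\infty$ almost surely. In that case $Z(f)$ is the stochastic exponential of a local martingale, multiplied by the nonincreasing factor $\exp(-\int_0^t\int_{q=0}q^fd\nu\,ds)$. Hence
\begin{equation}\label{super}
\E Z_t(f)\le1.
\end{equation}
The fields $g_u$ are admissible, because the coefficients and intensities are locally bounded. Put $\dot g^0=\1_{s>R_0}\dot g$.

The convergence of $\langle M\rangle_t/t$ follows from \eqref{lln}. The increments of $M$ over the cycles are i.i.d.\ and centred, with covariance $\E_\emp(R)J$. The supremum of the increment within a cycle is square integrable, by Doob's inequality. Anscombe's theorem thus gives $M_t/\sqrt t\to\Nor(0,J)$. The rest of the theorem relies on two lemmas, proved afterwards.

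\begin{lem}\label{lem:direct}
Let $h\in\R^\ell$ and let $(f^t)_{t>0}$ be admissible fields such that
\begin{equation}\label{close}
\|f^t-h^T\dot g^0/\sqrt t\|_{[0,t]}\to0\quad\text{in probability}.
\end{equation}
Then
\begin{equation}\label{expand}
\log Z_t(f^t)=h^TM_t/\sqrt t-\tfrac12h^TJh+o_\P(1).
\end{equation}
\end{lem}

\begin{lem}\label{lem:converse}
Conversely, for admissible fields, \eqref{expand} implies \eqref{close}.
\end{lem}

Let $h_t\to h$ and $u_t=h_t/\sqrt t$. By the lemmas and \eqref{lln}, the expansion \eqref{LAN} is equivalent to
\[
\int_0^{R_0\wedge t}\|g_{u_t}\|^2_{\X_s}ds+\int_{R_0\wedge t}^t\|g_{u_t}-u_t^T\dot g\|_{\X_s}^2ds\to0\quad\text{in probability}.
\]
Let $\zeta_i(u)$ be the integral of $\|g_u-u^T\dot g\|^2$ over the $i$-th cycle. The number of cycles before $t$ is asymptotic to $t/\E_\emp(R)$. So, with probability tending to one, the second integral lies between $\sum_{i\le ct}\zeta_i(u_t)$ and $\sum_{i\le Ct}\zeta_i(u_t)$, for constants $0<c<C$. By Laplace transforms, either sum tends to $0$ in probability if and only if $t\,\E(1-e^{-\zeta_1(u_t)})\to0$, that is,
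\[
t\,\E\big(1\wedge\zeta_1(u_t)\big)\to0 .
\]
Thus (D) and (C) imply \eqref{LAN}. Conversely, any sequence of nonzero $u_k\to0$ has a subsequence of the form $h_{t_k}/\sqrt{t_k}$, with $t_k=|u_k|^{-2}$ increasing and $h_{t_k}$ a convergent sequence of unit vectors. So \eqref{LAN} implies (D) and (C). \qed

\subsection{Proof of Lemma~\ref{lem:direct}}

Write $f=f^t$ and $r_i=(f^\jp/2\sqrt q)(\X_{T_i^-},\X_{T_i})$. Since $q^f-q=f^\jp\sqrt q+(f^\jp)^2/4$, formula \eqref{Zf} becomes
\begin{equation}\label{logZ}
\log Z_t(f)=\I_t(f)-\tfrac12\|f^\mv\|^2_{[0,t]}-\tfrac14\|f^\jp\|^2_{[0,t]}+2\sum_{T_i\le t}\big(\log(1+r_i)-r_i\big).
\end{equation}
Split $h^TJh=c_\mv+c_\jp$ into its motion and jump parts. By \eqref{close} and \eqref{lln}, $\|f^\mv\|^2_{[0,t]}\to c_\mv$ and $\|f^\jp\|^2_{[0,t]}\to c_\jp$ in probability.

Let $e=f-h^T\dot g^0/\sqrt t$, and let $A_t$ be either $\I_t(e)^2$ or $\sum_{T_i\le t}((e^\jp)^2/q)(\X_{T_i^-},\X_{T_i})$. Lenglart's inequality \cite[I.3.30]{JS} gives, for all $\epsilon,\epsilon'>0$,
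\[
\P(A_t>\epsilon)\le\epsilon'/\epsilon+\P(\|e\|^2_{[0,t]}\geq\epsilon').
\]
So both quantities tend to $0$. In particular $\I_t(f)=h^TM_t/\sqrt t+o_\P(1)$.

Let $s_i=(h^T\dot g^{0,\jp}/2\sqrt q)(\X_{T_i^-},\X_{T_i})$. We have just shown that $\sum_{T_i\le t}(r_i-s_i/\sqrt t)^2\to0$. By \eqref{lln}, and because $\dot g^\jp$ vanishes where $q$ does, $t^{-1}\sum_{T_i\le t}s_i^2\to c_\jp/4$ almost surely. This convergence also forces $t^{-1}\max_{T_i\le t}s_i^2\to0$. Hence $\sum r_i^2\to c_\jp/4$ and $\max|r_i|\to0$ in probability. The last term of \eqref{logZ} therefore tends to $-c_\jp/4$, which proves \eqref{expand}. \qed

\subsection{Proof of Lemma~\ref{lem:converse}}

Let $\tilde f$ be the field $h^T\dot g^0/\sqrt t$ with its jump part replaced by the maximum of that part and $-2\sqrt q$. It is admissible. By \eqref{lln}, for each $t_0>0$,
\[
\limsup_{t\to\infty}\|\tilde f-h^T\dot g^0/\sqrt t\|^2_{[0,t]}\le\iint(h^T\dot g^\jp)^2\,\1_{|h^T\dot g^\jp|>2\sqrt{t_0q}}\,d\nu\,d\mu ,
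\]
and the right-hand side vanishes as $t_0\to\infty$. So $\tilde f$ satisfies \eqref{close}, and hence \eqref{expand}.

Let $f=f^t$ also satisfy \eqref{expand}. Then $Y_t=\sqrt{Z_t(f)Z_t(\tilde f)}$ converges in distribution to a positive variable of mean one. Let $f^*$ be the admissible field with motion part $(f^\mv+\tilde f^\mv)/2$ and with $q^{f^*}=(q^fq^{\tilde f})^{1/2}$. Substitution in \eqref{Zf} gives
\[
Z_t(f^*)=Y_t\exp\big(\tfrac18\|f-\tilde f\|^2_{[0,t]}\big).
\]
By \eqref{super} and Fatou's lemma,
\[
\limsup_{t\to\infty}\E\Big[Y_t\Big(\exp\big(\tfrac18\|f-\tilde f\|^2_{[0,t]}\big)-1\Big)\Big]\le1-\liminf_{t\to\infty}\E Y_t\le0 .
\]
As $1/Y_t$ is tight, $\|f-\tilde f\|_{[0,t]}\to0$ in probability. \qed

\subsection{Proof of Proposition~\ref{prop:suff}}

By dominated convergence the derivative $\dot g$ is square integrable and $\int\|g_u-u^T\dot g\|^2d\mu=o(|u|^2)$. On $\{q=0\}$ we have $g_u^\jp\ge0$ for both $u$ and $-u$, so $\dot g^\jp=0$ there. Condition (D) follows from the definition of $\mu$. Finally $\int_0^{R_0}F^2(\X_s)ds<\infty$ almost surely, which gives (C). \qed

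\section{Proof of Theorems~\ref{thm:partial} and~\ref{thm:mixture}}

We rescale time so that $\Delta=1$, and we write $O_{m:n}=(O_m,\dots,O_n)$. Let $\bar\P$ be the stationary law of the two-sided sequence $(\omega_k)_{k\in\mathbb Z}$. On positive times,
\begin{equation}\label{dom}
\P_\emp=\bar\P(\cdot\mid\X_0=\emp)\le p^{-1}\bar\P .
\end{equation}
For any integer $L\geq1$, each sojourn in $\emp$ lasts longer than $L$ with the same positive probability. So under $\P$ and $\bar\P$ the process is at $\emp$ at infinitely many multiples of $L$. It follows that every power of the shift is ergodic under $\bar\P$.

Under $\bar\P$, let $S_{m,n}$ be the increment of $\I(\dot g)$ between $m$ and $n$. It is a sum of stationary ergodic martingale differences with covariance $J$, the $k$-th being a function of $\omega_k$. The variables $|S_{0,n}|^2/n$ converge in distribution and have the same mean as their limit, so they are uniformly integrable. Under $\P_\emp$ we have $S_{0,n}=M_n$. By \eqref{dom} and the strong Markov property at $R_0$, we also have $\E|M_n|^2\le n\tr J/p$. Define
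\[
W_{m,n}=\bar\E(S_{m,n}\mid\X_m,\X_n,O_{m+1:n}),\qquad\Sigma_n=\bar\E(W_{0,n}W_{0,n}^T),\qquad V_n(O_{1:n})=\E_\emp(M_n\mid\G_n).
\]
The proof rests on three lemmas, established at the end of this section. The first concerns the experiment in which the two end states are revealed. The second shows that the final state is not needed. The third is a conditional central limit theorem.

\begin{lem}\label{lem:bridge}
For integers $n_0<\dots<n_k$, the covariance matrix under $\bar\P$ of $\sum_{i=1}^kW_{n_{i-1},n_i}-W_{n_0,n_k}$ is $\sum_{i=1}^k\Sigma_{n_i-n_{i-1}}-\Sigma_{n_k-n_0}$. The sequence $\Sigma_n/n$ converges to a matrix $J_\Phi$, with $0\le J_\Phi\le J$. For fixed $r$, both $W_{0,n}-W_{0,n-r}$ and $W_{0,n}-W_{r,n}$ are $o(\sqrt n)$ in $L^2(\bar\P)$.
\end{lem}

We take this as the definition of $J_\Phi$, and check later that it agrees with Theorem~\ref{thm:partial}.

\begin{lem}\label{lem:endpoint}
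We have $\E_\emp|W_{0,n}-V_n|^2=o(n)$.
\end{lem}

For a bounded Lipschitz function $\psi$ on $\R^\ell$, put $\bar\psi(v)=\E\psi(v+\xi)$, where $\xi\sim\Nor(0,J-J_\Phi)$.

\begin{lem}\label{lem:clt}
We have $\E_\emp\big(\psi(M_n/\sqrt n)\mid\G_n\big)-\bar\psi(V_n/\sqrt n)\to0$ in $L^1(\P_\emp)$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:mixture}}

\step{First}{The classes.} For $m,k\ge0$ let
\[
\pi_m=\P(\X_m=\emp\mid\G_\infty),\qquad\pi_{m,k}=\P(\X_m=\X_k=\emp\mid\G_\infty).
\]
Consider the $\G_\infty$-measurable graph with vertices $\{m:\pi_m>0\}$, in which $m$ and $k$ are joined if $\pi_{m,k}>0$. Almost surely, the set $\mathcal A=\{m:\X_m=\emp\}$ is a clique of this graph. By the ergodic theorem it also has asymptotic density $p$. Both properties hold almost surely under the conditional law given $\G_\infty$.

A connected component contains a vertex $m$ with $\pi_m>0$, so it contains $\mathcal A$ with positive conditional probability. Its lower density is therefore at least $p$. Thus there are $\kappa\le1/p$ components $\mathcal C_1,\dots,\mathcal C_\kappa$, which we order by their least elements. With $\rho=\min\mathcal A$, put
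\[
w_j=\P(\rho\in\mathcal C_j\mid\G_\infty)=\P(\mathcal A\subset\mathcal C_j\mid\G_\infty)>0,
\]
where $\mathcal C_j$ is fixed under the conditioning. These weights sum to one.

\step{Second}{One statistic for each class.} Let $\Gamma_{m,n}=V_{n-m}(O_{m+1:n})/\sqrt{n-m}$ for $m<n$, and $\Gamma_{m,n}=0$ otherwise. By the Markov property and Lemma~\ref{lem:endpoint}, on $\{\X_m=\emp\}$ the sequence $(\Gamma_{m,n})_n$ is tight and equals $W_{m,n}/\sqrt n+o_\P(1)$. By the last assertion of Lemma~\ref{lem:bridge} and \eqref{dom}, it follows that $\Gamma_{m,n}-\Gamma_{k,n}\to0$ in probability on $\{\X_m=\X_k=\emp\}$.

If $\G_\infty$-measurable variables $Y_n$ tend to $0$ in probability on an event $A$, then they do so on $\{\P(A\mid\G_\infty)>0\}$. Indeed,
\[
\E\big[(1\wedge|Y_n|)\P(A\mid\G_\infty)\big]=\E\big[(1\wedge|Y_n|)\1_A\big]\to0 .
\]
The same holds for tightness. Hence $\Gamma_{m,n}$ is tight on $\{\pi_m>0\}$, and $\Gamma_{m,n}-\Gamma_{k,n}\to0$ on $\{\pi_{m,k}>0\}$. Set $\Gamma_n^{(j)}=\Gamma_{\min\mathcal C_j,n}$. These sequences are tight. Since there are only countably many finite paths in the graph, we get for each $m$
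\begin{equation}\label{class}
\1_{m\in\mathcal C_j}\big(\Gamma_{m,n}-\Gamma_n^{(j)}\big)\to0\quad\text{in probability}.
\end{equation}

\step{Third}{The conditional law of the score.} On $\{\rho=m\}$, given the past up to time $m$, the later blocks have law $\P_\emp$, and $M_n-M_m$ is the corresponding martingale. Moreover $M_m/\sqrt n\to0$. We apply Lemma~\ref{lem:clt} to the shifted process and sum over $m$. As $\rho$ is finite and $\psi$ is bounded,
\[
\E\big(\psi(M_n/\sqrt n)\mid\G_n\big)=\sum_{m\ge0}\P(\rho=m\mid\G_n)\,\bar\psi(\Gamma_{m,n})+o_\P(1).
\]
By martingale convergence and Scheff\'e's lemma, $\G_n$ may be replaced by $\G_\infty$ in the weights. Then \eqref{class} yields
\begin{equation}\label{condlaw}
\E\big(\psi(M_n/\sqrt n)\mid\G_n\big)=\sum_{j=1}^\kappa w_j\,\bar\psi(\Gamma_n^{(j)})+o_\P(1).
\end{equation}

\step{Fourth}{The likelihood ratio.} Let $Z_n=Z_n(g_{h_n/\sqrt n})$ be the complete likelihood ratio, and let $\psi_K(v)=K\wedge\exp(h^Tv-h^TJh/2)$. This function is bounded and Lipschitz. We have $Z_n^\Phi(h_n)\ge\E(Z_n\mid\G_n)$ and $\E Z_n^\Phi(h_n)\le1$. Consequently
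\[
\E\big|Z_n^\Phi(h_n)-\E(K\wedge Z_n\mid\G_n)\big|\le1-\E(K\wedge Z_n).
\]
By Theorem~\ref{thm:complete}, $K\wedge Z_n-\psi_K(M_n/\sqrt n)\to0$ in $L^1$. By the same theorem, the right-hand side above tends to $0$ when $n\to\infty$ and then $K\to\infty$. Finally, $\bar\psi_K(v)$ increases to $\exp(h^Tv-h^TJ_\Phi h/2)$, locally uniformly in $v$. So \eqref{condlaw} and tightness give \eqref{mixture}.

\step{Fifth}{The criterion for LAN.} Apply \eqref{condlaw} to the coordinate functions truncated at $\pm K$, and let $K\to\infty$. Since $M_n/\sqrt n$ is bounded in $L^2$, we obtain
\[
\widehat M_n/\sqrt n=\sum_jw_j\Gamma_n^{(j)}+o_\P(1).
\]
If \eqref{collapse} holds, this and \eqref{mixture} give the expansion in \eqref{LANpartial}. Taking expectations in \eqref{condlaw} with $\psi(v)=e^{ia^Tv}$ gives
\[
e^{-a^TJa/2}=e^{-a^T(J-J_\Phi)a/2}\,\E e^{ia^T\widehat M_n/\sqrt n}+o(1),
\]
which is the convergence to $\Nor(0,J_\Phi)$.

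Conversely, suppose that LAN holds with some matrix $J'$. Then $Z_n^\Phi(h)Z_n^\Phi(-h)\to e^{-h^TJ'h}$, and \eqref{mixture} shows that
\[
\log\sum_{i,j}w_iw_j\cosh\big(h^T(\Gamma_n^{(i)}-\Gamma_n^{(j)})\big)\to h^T(J_\Phi-J')h\quad\text{in probability}.
\]
The left-hand side lies between $0$ and $|h|\max_{i,j}|\Gamma_n^{(i)}-\Gamma_n^{(j)}|$. By tightness, the quadratic form on the right is nonnegative and $O(|h|)$, so it vanishes. As the weights are positive, \eqref{collapse} follows. \qed

\subsection{Proof of Theorem~\ref{thm:partial}}

It suffices to show that the graph is almost surely connected in each of the three cases.

\medskip\noindent\textit{Case (i).} The vertex $0$ is joined to every other vertex. In this case $\widehat M_n=V_n$, so $V_n/\sqrt n\to\Nor(0,J_\Phi)$ under $\P_\emp$. The variables $|V_n|^2/n$ are uniformly integrable, by \eqref{dom} and Jensen's inequality. This gives the formula for $J_\Phi$ in the theorem.

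\medskip\noindent\textit{Case (ii).} We say that two paths \emph{meet} at $m$ if both are at $\emp$ at time $m$. Paths whose sets $\mathcal A$ lie in different components never meet. So it is enough to prove the following for $\mu$-almost every $\x$: under $\P_\x$, two copies of the process that are conditionally independent given $\G_\infty$ meet almost surely.

Work under $\bar\P$, and put $\mathcal O=\sigma(O_k,k\in\mathbb Z)$. Let $\tilde\omega$ agree with $\omega$ up to time $0$, and let its future be a conditionally independent copy of the future of $\omega$, given $\mathcal O$ and the common past. By the Markov property, given $\X_0=\x$, the futures of $\omega$ and $\tilde\omega$ form the pair just described. We must show that they meet at some time $m\geq0$.

Let $\omega'$ be a third copy, conditionally independent of $(\omega,\tilde\omega)$ given $\mathcal O$. The pairs $(\omega,\omega')$ and $(\tilde\omega,\omega')$ have the same law, which is shift invariant. By Poincar\'e's recurrence theorem, if the two paths of such a pair meet once, then almost surely they meet at arbitrarily large positive and negative times.

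Fix $m\ge0$ and let $A=\{\X_m=\X'_m=\emp\}$. On $A$, the path $\omega'$ meets $\omega$ at a negative time. It then meets $\tilde\omega$ at that time, and hence also after $m$. Now condition on $\mathcal O$, on $\tilde\omega$, and on $\omega$ and $\omega'$ up to time $m$. On $A$, the futures of $\omega$ and $\omega'$ after $m$ have the same conditional law, namely $\P_\emp$ conditioned on the observations after $m$. So $\omega$ too meets $\tilde\omega$ after $m$, almost surely on $A$.

The conditional probability of $\{\X'_m=\emp\}$ given $\mathcal O$, $\omega$ and $\tilde\omega$ is $\bar\P(\X_m=\emp\mid\mathcal O)$. This is almost surely positive on $\{\X_m=\emp\}$. Hence $\omega$ meets $\tilde\omega$ after $m$ almost surely on $\{\X_m=\emp\}$. The union of these events over $m\ge0$ has probability one.

\medskip\noindent\textit{Case (iii).} By (V), $\P_\emp(O_1\in\mathsf B,\X_1=\emp)>0$. So almost surely there are infinitely many $k\in\mathcal A$ with $O_k\in\mathsf B$. Since $\mathcal A$ is a clique, it suffices to show that for fixed $m<k$ the event
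\[
A=\{\pi_m>0,\ \pi_k>0,\ O_k\in\mathsf B,\ \pi_{m,k}=0\}
\]
is null. Let $\chi$ be the measure $\P(A,\,O_{1:\infty}\in\cdot)$, let $\chi^-$ be its marginal on the first $k$ coordinates, and let $Q$ be the law of $O_{1:\infty}$ under $\P_\emp$. As $\pi_k>0$ on $A$, the Markov property at $k$ gives
\[
\chi\ll\P(\X_k=\emp,\,O_{1:\infty}\in\cdot)=\P(\X_k=\emp,\,O_{1:k}\in\cdot)\otimes Q .
\]
By Fubini's theorem this implies $\chi\ll\chi^-\otimes Q$. Next, $\pi_m>0$ and $O_k\in\mathsf B$ on $A$, so
\[
\chi^-\ll\P(\X_m=\emp,\,O_k\in\mathsf B,\,O_{1:k}\in\cdot)\ll\P(\X_m=\X_k=\emp,\,O_{1:k}\in\cdot).
\]
The last relation is (V), applied conditionally on the past up to time $k-1$. Therefore
\[
\chi\ll\P(\X_m=\X_k=\emp,\,O_{1:k}\in\cdot)\otimes Q=\P(\X_m=\X_k=\emp,\,O_{1:\infty}\in\cdot).
\]
The last measure gives no mass to $\{\pi_{m,k}=0\}$, so $\chi=0$. \qed

\subsection{Proof of Lemma~\ref{lem:bridge}}

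Given $\X_{n_0},\dots,\X_{n_k}$, the stretches of blocks between these times are independent. Each observation is a function of a single stretch. So the stretches remain independent given
\[
\mathcal K=\sigma(\X_{n_0},\dots,\X_{n_k},O_{n_0+1:n_k}),
\]
and the conditional law of each depends only on its own end states and observations. Hence
\[
\sum_iW_{n_{i-1},n_i}=\bar\E(S_{n_0,n_k}\mid\mathcal K),
\]
and $W_{n_0,n_k}$ is an orthogonal projection of this sum. The terms of the sum are centred and orthogonal, because the conditional mean of $W_{m,n}$ given the past up to $m$ is $\bar\E(S_{m,n}\mid\X_m)=0$. Pythagoras' theorem gives the covariance formula.

In particular $\Sigma_{m+n}\le\Sigma_m+\Sigma_n$, and $0\le\Sigma_n\le nJ$. Fekete's lemma applied to $a^T\Sigma_na$, followed by polarisation, gives the convergence of $\Sigma_n/n$. Finally,
\[
\|W_{0,n}-W_{0,n-r}\|_{L^2}\le(\tr\Sigma_r)^{1/2}+\big(\tr(\Sigma_{n-r}+\Sigma_r-\Sigma_n)\big)^{1/2}=o(\sqrt n),
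\]
and the same bound holds for $W_{0,n}-W_{r,n}$. \qed

\subsection{Proof of Lemma~\ref{lem:endpoint}}

Under $\P_\emp$, take two copies of $(\omega_1,\dots,\omega_n)$ that are conditionally independent given $\G_n$. For $r<n$, let $\phi_{n,r}(O_{1:n})$ be the conditional probability that they meet at no integer time in $[n-r,n]$.

\step{First}{The copies meet near the end.} We claim that
\begin{equation}\label{meet}
\sup_{n>r}\E_\emp\phi_{n,r}\to0\quad\text{as }r\to\infty .
\end{equation}
Under $\bar\P$, take two copies of $(\omega_k)_{k\le0}$ that are conditionally independent given $\mathcal O^-=\sigma(O_k,k\le0)$. Let $T\in\{0,-1,\dots\}\cup\{-\infty\}$ be their last meeting time. The probability $\epsilon_r$ of the event $\{-\infty<T<-r\}$ tends to $0$ as $r\to\infty$.

Put $\pi=\bar\P(\X_{-n}=\emp\mid\mathcal O^-)$ and $\phi=\phi_{n,r}(O_{-n+1:0})$. Given $\mathcal O^-$, the copies meet at time $-n$ with probability $\pi^2$. If they do, then by the Markov property they continue as the pair that defines $\phi_{n,r}$. So $\bar\E(\pi^2\phi)$ is the probability that they meet at $-n$ and not in $[-r,0]$. This is at most $\epsilon_r$. Since $0\le\phi\le1$, the Cauchy--Schwarz inequality gives
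\[
p\,\E_\emp\phi_{n,r}=\bar\E(\pi\phi)\le\big(\bar\E(\pi^2\phi)\big)^{1/2}\le\sqrt{\epsilon_r},
\]
which proves \eqref{meet}.

\step{Second}{Conclusion.} Return to the pair under $\P_\emp$, and mark the second copy with a prime. The variable $W_{0,m}$ is a function of $(\X_0,\X_m,O_{1:m})$. So if the copies meet at $m$, then $W_{0,m}=W'_{0,m}$. The probability that $|W_{0,n}-W_{0,n}'|>2\epsilon\sqrt n$ is therefore at most
\[
\E_\emp\phi_{n,r}+2\sum_{i=0}^r\P_\emp\big(|W_{0,n}-W_{0,n-i}|>\epsilon\sqrt n\big).
\]
Let $n\to\infty$ and then $r\to\infty$. By Lemma~\ref{lem:bridge}, \eqref{dom} and \eqref{meet}, $(W_{0,n}-W'_{0,n})/\sqrt n\to0$ in probability. The convergence also holds in $L^2$, because $|W_{0,n}|^2/n$ is uniformly integrable by Jensen's inequality. As $V_n=\E_\emp(W_{0,n}\mid\G_n)$, the second moment of $W_{0,n}-W'_{0,n}$ equals $2\,\E_\emp|W_{0,n}-V_n|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:clt}}

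Fix $L\ge1$, and let $k=\lceil n/L\rceil-1$. Put
\[
D_i=S_{(i-1)L,iL}-W_{(i-1)L,iL},\qquad\mathcal K_n=\sigma(\X_0,\X_L,\dots,\X_{kL},\X_n,O_{1:n}).
\]
As in Lemma~\ref{lem:bridge}, the variables $D_1,\dots,D_k$ are independent and centred given $\mathcal K_n$ under $\bar\P$. Their conditional covariances form a stationary ergodic sequence with mean $LJ-\Sigma_L$. The conditional Lindeberg sums tend to $0$ in $L^1$, because $D_1$ is square integrable. By the ergodic theorem and Lindeberg's theorem, for every $a\in\R^\ell$,
\[
\bar\E\Big(\exp\Big(\frac{i}{\sqrt n}a^T\sum_{j\le k}D_j\Big)\Bigm|\mathcal K_n\Big)\to\exp\Big(-\frac12a^T\big(J-\Sigma_L/L\big)a\Big)\quad\text{in }L^1(\bar\P).
\]
Since $\X_0$ is $\mathcal K_n$-measurable, this also holds under $\P_\emp$. We may then replace $\mathcal K_n$ by the smaller $\sigma$-algebra $\G_n$. Moreover,
\[
S_{0,n}-W_{0,n}-\sum_{j\le k}D_j=\Big(\sum_{j\le k}W_{(j-1)L,jL}+W_{kL,n}-W_{0,n}\Big)+\big(S_{kL,n}-W_{kL,n}\big).
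\]
The last term is bounded in $L^2$. By Lemma~\ref{lem:bridge}, Lemma~\ref{lem:endpoint} and \eqref{dom},
\[
\limsup_{n\to\infty}\frac1n\,\E_\emp\Big|M_n-V_n-\sum_{j\le k}D_j\Big|^2\le p^{-1}\tr\big(\Sigma_L/L-J_\Phi\big).
\]
Letting $L\to\infty$, we conclude that for every $a$,
\[
\E_\emp\big(e^{ia^T(M_n-V_n)/\sqrt n}\mid\G_n\big)\to e^{-a^T(J-J_\Phi)a/2}\quad\text{in }L^1(\P_\emp).
\]
By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, this convergence holds for Lebesgue-almost every $a$. Hence the conditional law of $(M_n-V_n)/\sqrt n$ converges to $\Nor(0,J-J_\Phi)$ in probability, for the bounded Lipschitz metric. The translates of $\psi$ all have the same bounded Lipschitz norm, and $V_n$ is $\G_n$-measurable. The lemma follows. \qed

\section{Proof of Proposition~\ref{prop:info}}

We again take $\Delta=1$. The sequence $(\widehat M_n)$ is a $(\G_n)$-martingale with $\widehat M_0=0$. The event $\{\X_m=\emp\}$ belongs to $\G_m$. On this event, the Markov property gives $\widehat M_n=\widehat M_m+V_{n-m}(O_{m+1:n})$ for $n>m$. Let $A_i=\E_\emp(\eta_i\eta_i^T\1_{\varrho\ge i})$. We decompose each increment $\eta_k$ according to the last integer $m<k$ with $\X_m=\emp$, and obtain
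\begin{equation}\label{renew}
\E_\emp(\widehat M_n\widehat M_n^T)=\sum_{i=1}^nA_i\sum_{m=0}^{n-i}\P_\emp(\X_m=\emp).
\end{equation}
After division by $n$, the inner sum is at most $1$ and tends to $p$. By Fatou's lemma $\sum_iA_i$ is finite. By dominated convergence, $J_\Phi=p\sum_iA_i$.

Each inner sum in \eqref{renew} is at least $1$. So the kernel of $\E_\emp(\widehat M_n\widehat M_n^T)$ is $\bigcap_{i\le n}\ker A_i$. These subspaces decrease to $\ker J_\Phi$, and they equal it for large $n$ because the dimension is finite. \qed

\end{document}
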